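\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\DR}{\mathcal{DR}}
\newcommand{\DRbar}{\overline{\mathcal{DR}}}
\newcommand{\Hbar}{\overline{\mathcal{H}}}
\newcommand{\Eff}{\overline{\mathrm{Eff}}}
\newcommand{\ud}{\underline{d}}
\newcommand{\ub}{\underline{b}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\title{Extremality of double ramification loci in every genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A double ramification locus parametrizes pointed curves of genus $g$ on which a divisor $\sum d_ip_i$ is principal. For every $g\geq 2$, and whenever at least three of the $d_i$ are non-zero, we prove that its closure spans an extremal ray of the pseudo-effective cone of codimension-$g$ classes of $\Mbar_{g,n}$ if and only if the $d_i$ are coprime. In the coprime case, we construct a tautological class which is negative on this locus and non-negative on every other subvariety of the same dimension. In particular, $\Mbar_{g,3}$ has infinitely many rigid and extremal subvarieties of codimension $g$ meeting the interior.
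\end{abstract}

\maketitle

Covers of the projective line with prescribed ramification give some of the most natural cycles on moduli spaces of curves. Let $\ud=(d_1,\dots,d_n)\in\mathbb{Z}^n$ be a non-zero multi-index with $\sum_i d_i=0$. The {\it double ramification locus}
\[
\DR_g(\ud)=\Big\{[C,p_1,\dots,p_n]\in\M_{g,n} : \OO_C\big(\textstyle\sum_i d_ip_i\big)\cong\OO_C\Big\}
\]
has codimension $g$. We write $\DRbar_g(\ud)$ for its closure in $\Mbar_{g,n}$, with the reduced structure. We say that $\ud$ is {\it primitive} if $\gcd(d_1,\dots,d_n)=1$.

The virtual classes attached to these loci are now well understood, both on curves of compact type (\cite{Hain}, \cite{GZ}) and on all stable curves (\cite{JPPZ}). Much less is known about the position of the loci themselves in the pseudo-effective cone $\Eff^g(\Mbar_{g,n})$, the closure of the cone of effective codimension-$g$ classes.

In genus $1$ the loci are divisors. Chen and Coskun proved that $\DRbar_1(\ud)$ is rigid and extremal for primitive $\ud$ and $n\geq 3$, and deduced that $\Mbar_{1,n}$ is not a Mori dream space (\cite{CC1}). Tarasca took up the case $g=n=2$ in \cite{Tarasca}. He computed the class of $\DRbar_2(d,-d)$ and found that it is not extremal for $d\geq 3$. The remaining locus $\DRbar_2(2,-2)$ is extremal in the effective cone by \cite{CT}, and so are the hyperelliptic loci $\DRbar_2(1,1,-2)$ and $\DRbar_2(1,1,-1,-1)$ by \cite{Blankers}.

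In this paper we show that the theorem of Chen and Coskun holds in every genus, in the following strong form.

\begin{thm}
\label{main}
Let $g\geq 2$, and let $\ud$ be primitive with at least three non-zero entries. Then $\DRbar_g(\ud)$ is irreducible, and there is a tautological class $\gamma\in R^{2g-3+n}(\Mbar_{g,n})$ such that
\[
\gamma\cdot\left[\DRbar_g(\ud)\right]<0\qquad\mbox{and}\qquad \gamma\cdot[Z]\geq 0
\]
for every other irreducible subvariety $Z\subset\Mbar_{g,n}$ of codimension $g$.
\end{thm}

For a divisor, the role of $\gamma$ is played by a covering curve with negative intersection. The lack of a substitute in higher codimension is pointed out in \cite[\S 2]{Chen}.

We call a subvariety $Y$ {\it rigid} if the only effective real cycle numerically equivalent to $Y$ is $Y$ itself. An extremal ray is {\it isolated} if it is not a limit of other extremal rays. In \S\ref{cone} we deduce the following classification.

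\begin{cor}
\label{class}
Let $g\geq 2$, and let $\ud$ have at least three non-zero entries. The class of $\DRbar_g(\ud)$ spans an extremal ray of $\Eff^g(\Mbar_{g,n})$ if and only if $\ud$ is primitive. In this case the locus is rigid, and its ray is isolated and determines $\ud$ up to sign.
\end{cor}

Thus, for all $g\geq 2$ and $n\geq 3$, there are infinitely many rigid and extremal subvarieties of codimension $g$ in $\Mbar_{g,n}$ which meet $\M_{g,n}$. Infinite families of this kind were found by Mullane among strata of differentials (\cite{Mullane1}, \cite{Mullane2}). His cycles of codimension $j\leq g$ require $n\geq g+j$, hence $n\geq 2g$ in codimension $g$. For $j\geq2$ they are shown to be extremal in the effective cone, rather than in its closure. For other extremal cycles we refer to \cite{CC2}, \cite{Chen}, \cite{Choi}.

Tarasca also showed that the limit of the classes $[\DRbar_2(d,-d)]/d^4$ is effective. With three marked points, most limits behave differently.

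\begin{cor}
\label{limit}
Let $g\geq 2$. Let $\ud$ run through a sequence of primitive multi-indices in $\mathbb{Z}^3$ such that $\ud/\|\ud\|$ converges to a vector $\alpha$ which is not proportional to a rational vector. Then the classes $[\DRbar_g(\ud)]/\|\ud\|^{2g}$ are bounded, and none of their limit points is effective. Moreover, $\Eff^g(\Mbar_{g,3})$ has uncountably many extremal rays.
\end{cor}

Our results do not cover multi-indices with only two non-zero entries. They also leave open the extremality of the individual components of $\DRbar_g(m\ud)$ other than $\DRbar_g(\ud)$, for $m\geq 2$ and $\ud$ primitive.

The proof of Theorem \ref{main} needs no formula for the class of $\DRbar_g(\ud)$. After reducing in \S\ref{free} to the case where no $d_i$ is zero, we take
\begin{equation}
\label{gamma}
\gamma=\lambda_g\lambda_{g-1}\,\psi_1^{n-3}\left(4N\theta_{\ud}+h\lambda_1-r\delta\right)
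\end{equation}
for suitable positive integers $N,h,r$. Here $\theta_{\ud}$ is the pull-back of the theta class under the Abel--Jacobi map. The class $\delta$ is that of the divisor $\Delta$ of curves with a rational tail containing all the marked points.

The Abel--Jacobi map sends $\Delta$ to the zero section. Therefore, sections on the universal abelian variety which vanish to order $r$ along the zero section give effective representatives of the last factor of (\ref{gamma}). The main point, proved in \S\ref{zero}, is that enough such sections exist with $r$ arbitrarily large while $h$ stays fixed. In \S\ref{test} we show that $\DRbar_g(\ud)$ meets $\Delta$ along a hyperelliptic locus, which makes $\gamma$ negative on it for large $r$.

The use of $\lambda_g\lambda_{g-1}$ to discard the boundary is due to Faber (\cite{Faber}). In \S\ref{zero} we find an auxiliary section by a dimension count and evaluate it at the multiples of a point. This technique comes from diophantine approximation; see for instance \cite{Masser}. Hurwitz spaces with two special fibers were studied by Wajnryb (\cite{Wajnryb}), and we claim no novelty for the irreducibility in Theorem \ref{main}. Appendix \ref{irr} proves it in the form that we need.

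We work over $\mathbb{C}$, with stack fundamental classes and rational Chow groups. Cones are taken in the real vector spaces of cycles modulo numerical equivalence. All multi-indices have sum zero.

\section{Adding a free point}
\label{free}

We first recall a standard dimension count. It is valid for all $g\geq 0$ with $2g-2+n>0$.

\begin{lem}
\label{dim}
For $\ud\neq 0$, every component of $\DR_g(\ud)$ has codimension $g$ in $\M_{g,n}$. If no $d_i$ is zero, then at a general point of each component the function $f$ with divisor $\sum_i d_ip_i$ has $2g-2+n$ distinct simple branch points in $\mathbb{C}^*$.
\end{lem}

\begin{proof}
Points with $d_i=0$ are unconstrained, so we may assume that there are none. The locus is locally defined by $g$ equations, so its components have dimension at least $2g-3+n$. By the Riemann--Hurwitz formula, $f$ has $2g-2+n$ branch points in $\mathbb{C}^*$, counted with multiplicity. These points, taken modulo scaling, determine the pointed curve up to finitely many choices. Both statements follow.
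\end{proof}

\begin{lem}
\label{addpoint}
If Theorem \ref{main} holds for $\ud$, then it holds for $(\ud,0)$.
\end{lem}

\begin{proof}
Let $\rho\colon\Mbar_{g,n+1}\rightarrow\Mbar_{g,n}$ forget the last point, and let $Y=\DRbar_g(\ud)$. The map $\rho$ is flat, and its general fiber over $Y$ is irreducible. Hence $Y'=\rho^{-1}(Y)$ is irreducible and equals $\DRbar_g(\ud,0)$. Set $\gamma'=\kappa_1\cdot\rho^*\gamma$. Since $\kappa_1$ is ample, $\gamma'\cdot[Y']$ is a positive multiple of $\gamma\cdot[Y]$, and so it is negative.

Let $Z\neq Y'$ be irreducible of codimension $g$. Then $Z\cap Y'$ is a proper closed subset of $Z$. A general member of $|m\kappa_1|$, with $m$ large and divisible, cuts out on $Z$ an effective cycle with no component inside $Y'$. The push-forward of this cycle is effective and does not contain $Y$. By the projection formula, $\gamma'\cdot[Z]\geq 0$.
\end{proof}

\section{Vanishing along the zero section}
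\label{zero}

Fix $g\geq 2$. Let $S$ be the moduli space of principally polarized abelian varieties of dimension $g$ with symplectic level $3$ structure. It is a smooth irreducible quasi-projective variety, and we set $s=\dim S$. Let $\pi\colon X\rightarrow S$ be the universal family, $e$ its zero section, $\mathcal{I}\subset\OO_X$ the ideal of $e(S)$, and $\E=e^*\Omega_{X/S}$ the Hodge bundle.

The line bundle $\det\E$ is ample. The Satake compactification of $S$ is normal and projective, with boundary of codimension $g\geq 2$. Consequently,
\begin{equation}
\label{finite}
h^0(S,V)<\infty\quad\mbox{for every algebraic vector bundle $V$ on $S$.}
\end{equation}

Let $\mathcal{T}$ be the symmetric theta class on $X$, normalized to be trivial along $e$. Let $L$ be the square of the restriction of the Poincar\'e bundle to the diagonal of $X\times_S X$. Then $c_1(L)=4\mathcal{T}$, the bundle $e^*L$ is trivial, and $[m]^*L\cong L^{m^2}$, where $[m]$ is multiplication by $m$. Moreover $L$ is very ample on the fibers. For $j\geq 1$, the sheaf $\pi_*L^j$ is locally free and commutes with base change.

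Choose a very ample power $H$ of $\det\E$ such that $\pi_*L\otimes H$ and $\omega_S^{-1}\otimes H$ are globally generated. We also write $H$ for its pull-backs. Set $k=s+3$. What matters in the next lemma is that the twist does not depend on $m$.

\begin{lem}
\label{gg}
For every $m\geq 1$, the bundle $\pi_*L^{m^2}\otimes H^k$ is globally generated.
\end{lem}

\begin{proof}
Set $M=L^{m^2}$, $q=4m^2$, and $V=\pi_*M\otimes H$. We first find a connected finite \'etale cover $f\colon S'\rightarrow S$ such that $f^*V$ is globally generated.

Choose $S'$ so that the $q$-torsion of $X'=X\times_S S'$ is a union of sections. Let $t$ be one of them, and let $T_t$ be translation by $t$. The bundle $T_t^*M\otimes M^{-1}$ is trivial on the fibers, so it is the pull-back of $t^*M$. We have
\[
(t^*M)^{q^2}\cong t^*[q]^*M\cong e^*M\cong\OO_{S'}.
\]
A torsion line bundle becomes trivial on a finite \'etale cover. After enlarging $S'$, we thus have $T_t^*M\cong M$ for every $q$-torsion section $t$.

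These isomorphisms act on $H^0(X',M\otimes H)$. Hence, for each $y\in S'$, the image of this space in $H^0(X'_y,M)$ is invariant under the theta group of $M|_{X'_y}$. The image is non-zero, since it contains the pull-backs under $[m]$ of the sections of $L\otimes H$. The theta group acts irreducibly on $H^0(X'_y,M)$ by \cite[\S 1, Theorem 2]{Mumford}. So the image is the whole space, and $f^*V$ is globally generated.

Push forward a surjection $\OO_{S'}^{\oplus u}\rightarrow f^*V$ and compose with the trace map. This gives a surjection
\begin{equation}
\label{trace}
(f_*\OO_{S'})^{\oplus u}\longrightarrow V.
\end{equation}
Let $\overline{S}$ be the closure of $S$ in a projective embedding given by $H$. Extend $f$ to a morphism $\bar f\colon\overline{S}'\rightarrow\overline{S}$, with $\overline{S}'$ smooth and projective and $\bar f^{-1}(S)=S'$. Koll\'ar's vanishing theorem (\cite[Theorem 2.1]{Kollar}) gives
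\[
H^i\big(\overline{S},\bar f_*\omega_{\overline{S}'}(j)\big)=0\quad\mbox{for } i,j>0.
\]
Thus $\bar f_*\omega_{\overline{S}'}(s+1)$ is $0$-regular, hence globally generated. Since $f$ is \'etale, its restriction to $S$ is $f_*\OO_{S'}\otimes\omega_S\otimes H^{s+1}$. By (\ref{trace}), the bundle $V\otimes\omega_S\otimes H^{s+1}$ is globally generated. We conclude by tensoring with $\omega_S^{-1}\otimes H$.
\end{proof}

\begin{prop}
\label{sections}
For every $r\geq 1$ there are positive integers $c$ and $N$ with the following property. Let $x\in X$ be a point with $[j]x\neq 0$ for $1\leq j\leq c$. Then, for some $1\leq\nu\leq N$, there is a section of $\mathcal{I}^r\otimes L^\nu\otimes H^k$ which does not vanish at $x$.
\end{prop}

\begin{proof}
Set
\[
c=\sum_{j=0}^{r-1}h^0\left(S,\mathrm{Sym}^j\E\otimes H^k\right),\qquad N=c^2(c+1)^2.
\]
The number $c$ is positive, and it is finite by (\ref{finite}). Since $e^*L$ is trivial, the sheaf $(\OO_X/\mathcal{I}^r)\otimes L^{c^2}\otimes H^k$ has a filtration with graded pieces $e_*(\mathrm{Sym}^j\E\otimes H^k)$, for $0\leq j<r$. Hence the subspace
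\[
U=H^0\big(X,\mathcal{I}^r\otimes L^{c^2}\otimes H^k\big)\subset H^0\big(X,L^{c^2}\otimes H^k\big)
\]
has codimension at most $c$.

The $c+1$ points $x,[2]x,\dots,[c+1]x$ are distinct and lie in one fiber of $\pi$. On this fiber $L$ is very ample, so they impose independent conditions on the sections of $L^{c^2}$. By Lemma \ref{gg}, evaluation at these points is a surjection
\[
H^0\big(X,L^{c^2}\otimes H^k\big)\longrightarrow\mathbb{C}^{c+1}.
\]
Its kernel has codimension $c+1$, so it does not contain $U$. Choose $\sigma\in U$ and $1\leq j\leq c+1$ with $\sigma([j]x)\neq 0$. Then $[j]^*\sigma$ is a section of $L^{j^2c^2}\otimes H^k$ which does not vanish at $x$. It vanishes to order at least $r$ along the zero section, because $[j]$ maps the zero section to itself.
\end{proof}

\section{Constructing the test class}
\label{test}

In this section $g\geq 2$, $n\geq 3$, and $\ud$ is primitive with no zero entries. By Proposition \ref{irreducible}, the locus $Y=\DRbar_g(\ud)$ is non-empty and irreducible. The letter $Z$ always denotes an irreducible subvariety of $\Mbar_{g,n}$ of codimension $g$, that is, of dimension $2g-3+n$.

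For $I\subset\{1,\dots,n\}$ with $|I|\geq 2$, let $\Delta_I$ be the divisor of curves with a rational tail carrying the points in $I$. Thus
\[
\Delta=\Delta_{\{1,\dots,n\}}\cong\Mbar_{g,1}\times\Mbar_{0,n+1}.
\]
On $\Delta$, the classes $\lambda_i$ are pulled back from the first factor, and $\psi_1$ from the second.

\subsection{Discarding the boundary}
Consider the class
\[
\beta=\lambda_g\lambda_{g-1}\psi_1^{n-3}\in R^{2g-4+n}(\Mbar_{g,n}).
\]
The Hodge bundle is nef (\cite{Fujita}), and so are the $\psi$-classes (\cite[Chapter XIV]{ACG}). By \cite{FultonLazarsfeld}, a monomial in the Chern classes of a nef bundle, multiplied by nef divisors, has non-negative degree on every subvariety of the appropriate dimension. In particular, $\beta$ is non-negative on effective cycles of dimension $2g-4+n$, and
\begin{equation}
\label{nef}
\beta\cdot D\cdot[Z]\geq 0\quad\mbox{for every nef divisor class $D$.}
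\end{equation}

Let $\M^{rt}_{g,n}\subset\Mbar_{g,n}$ be the preimage of $\M_g$, and set $Z^{rt}=Z\cap\M^{rt}_{g,n}$. The class $\lambda_g\lambda_{g-1}$ vanishes on the complement of $\M^{rt}_{g,n}$ (\cite{Faber}, \cite{FP}). Hence the pairing with $\beta$ factors through the Chow groups of $\M^{rt}_{g,n}$. Likewise, $\beta\cdot D$ is a well-defined class on $\Mbar_{g,n}$ for every divisor class $D$ on $\M^{rt}_{g,n}$.

A curve in $\M^{rt}_{g,n}$ has a smooth component $C$ of genus $g$. Let $\bar p_i\in C$ be the image of $p_i$ under the contraction of the rational tails. For a multi-index $\ub$, the Abel--Jacobi section $\varphi_{\ub}$ of the universal Jacobian sends this curve to $\OO_C(\sum_i b_i\bar p_i)$. It is zero on $\Delta\cap\M^{rt}_{g,n}$. The class $\theta_{\ub}=\varphi_{\ub}^*\mathcal{T}$ is tautological, and it is a quadratic form in $\ub$ (\cite{Hain}, \cite{GZ}).

Let $\M'\rightarrow\M^{rt}_{g,n}$ be the finite \'etale cover given by level $3$ structures. Each $\varphi_{\ub}$ induces a morphism $\M'\rightarrow X$.

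\begin{lem}
\label{effective}
Let $D$ be a divisor class on $\M^{rt}_{g,n}$. Suppose that its pull-back to $\M'$ is the class of a line bundle having a section which does not vanish at some point lying over $Z$. Then $\beta\cdot D\cdot[Z]\geq 0$.
\end{lem}

\begin{proof}
Take a component of the preimage of $Z^{rt}$ through that point, and push forward the divisor that the section cuts out on it. We obtain an effective cycle representing a positive multiple of $D\cdot[Z^{rt}]$. The class $\beta$ is non-negative on its closure.
\end{proof}

Define $h>0$ by $H^k=(\det\E)^h$. By Lemma \ref{gg}, the bundle $L^{m^2}\otimes H^k$ is globally generated on $X$. Lemma \ref{effective} gives $\beta\cdot(4m^2\theta_{\ub}+h\lambda_1)\cdot[Z]\geq 0$; this number is zero if $Z^{rt}$ is empty. Letting $m$ grow, we obtain
\begin{equation}
\label{height}
\beta\cdot\theta_{\ub}\cdot[Z]\geq 0\quad\mbox{for all $\ub$ and all $Z$.}
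\end{equation}

\subsection{A hyperelliptic degeneration}

\begin{prop}
\label{positive}
We have $\beta\cdot\delta\cdot[Y]>0$.
\end{prop}

\begin{proof}
Regard $\M_{0,n+1}$ as the space of $n$ distinct points $z_1,\dots,z_n\in\mathbb{C}$ modulo affine transformations, with the last marked point at $\infty$. Let $R\subset\M_{0,n+1}$ be defined by $\sum_i d_iz_i=0$. This hyperplane of $\mathbb{C}^n$ is not of the form $z_i=z_j$, because its equation has at least three non-zero coefficients. Hence $R$ is non-empty and irreducible of dimension $n-3$. Let $W\subset\M_{g,1}$ be the locus of hyperelliptic curves with a marked Weierstrass point, which has dimension $2g-1$. We claim that
\[
\overline{W}\times\overline{R}\subset Y\cap\Delta.
\]

The quadratic form $\sum_i d_iz_i^2$ is non-degenerate of rank $n\geq 3$, so it does not vanish identically on a hyperplane. At a general point of $R$, the function
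\[
f(z)=\prod_i(z-z_i)^{d_i}=1-\frac{1}{2}\Big(\sum_i d_iz_i^2\Big)z^{-2}+O(z^{-3})
\]
therefore takes the value $1$ at $\infty$ with ramification index $2$.

Attach a second line to the target of $f$ at the point $1$. Given $[C,w]\in W$, glue $w$ to the point $z=\infty$, and map $C$ to the new line by the hyperelliptic map, sending $w$ to the node. At every other point of $f^{-1}(1)$, attach a rational curve which maps to the new line with the matching degree and is totally ramified over the node. The result is an admissible cover of arithmetic genus $g$.

This cover is a limit of smooth covers with the same ramification profiles over $0$ and $\infty$ (\cite[\S 4]{HM}). The stable model of its source is $C$ with the rational tail $(\PP^1,z_1,\dots,z_n)$ attached at $w$. This proves the claim.

Since $Y\not\subset\Delta$, the cycle $\delta\cdot[Y]$ is effective. The variety $\overline{W}\times\overline{R}$ has dimension $2g-4+n$, so it is one of the components of this cycle. The class $\beta$ is non-negative on the others, and
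\[
\beta\cdot\left[\overline{W}\times\overline{R}\right]=\left(\lambda_g\lambda_{g-1}\cdot[\overline{W}]\right)\left(\psi_1^{n-3}\cdot[\overline{R}]\right).
\]
The first factor is $2g+2$ times the integral of $\lambda_g\lambda_{g-1}$ over the hyperelliptic locus in $\Mbar_g$. By \cite{FP}, this integral equals
\begin{equation}
\label{hyp}
\frac{(2^{2g}-1)\,|B_{2g}|}{2g\,(2g+2)!}>0.
\end{equation}
The class $\psi_1$ is the pull-back of the hyperplane class under a morphism $\Mbar_{0,n+1}\rightarrow\PP^{n-2}$ which is an open embedding on $\M_{0,n+1}$ (\cite{Kapranov}). So the second factor is positive too.
\end{proof}

\subsection{The rest of the zero locus}

\begin{prop}
\label{rest}
Suppose that $Z\neq Y$, that $Z^{rt}$ is non-empty, and that $\varphi_{\ud}$ is zero on $Z^{rt}$. Then $\beta\cdot\delta\cdot[Z]\leq 0$.
\end{prop}

\begin{proof}
Let $I_1,\dots,I_\ell$ be the partition of $\{1,\dots,n\}$ which records the coincidences among the points $\bar p_i$ at the general point of $Z$. Let $t$ be the number of parts with at least two elements. The curves with this partition form a locally closed subset of codimension $t$ in $\M^{rt}_{g,n}$, isomorphic to
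\[
\M_{g,\ell}\times\prod_{|I_j|\geq 2}\Mbar_{0,|I_j|+1}.
\]
On this subset, $\varphi_{\ud}$ is the pull-back from $\M_{g,\ell}$ of $\varphi_{\ub}$, where $b_j=\sum_{i\in I_j}d_i$.

Suppose that $\ub\neq 0$. Then $Z$ has codimension at least $g+t$ by Lemma \ref{dim}. This forces $t=0$ and $Z=Y$, which is excluded. Hence $\ub=0$.

If $\ell=1$, then $Z\subset\Delta$. The restriction of $-\delta$ to $\Delta$ is the sum of the two $\psi$-classes at the node, which is nef. As in (\ref{nef}), we get $\beta\cdot\delta\cdot[Z]\leq 0$.

Let $\ell\geq 2$. Every part has at least two elements, since $\ub=0$ and no $d_i$ is zero. The cycle $\delta\cdot[Z]$ is supported on
\[
\Delta\cap\Delta_{I_1}\cap\Delta_{I_2}=\Mbar_{g,1}\times\Sigma,
\]
where $\Sigma\subset\Mbar_{0,n+1}$ is a boundary stratum of dimension $n-4$. The class $\psi_1^{n-3}$ vanishes on $\Sigma$, so $\beta\cdot\delta\cdot[Z]=0$.
\end{proof}

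\subsection{Proof of Theorem \ref{main}}
By Lemma \ref{addpoint}, we may assume that no $d_i$ is zero. The integer $h$ depends only on the choices made at the start of \S\ref{zero}. By Proposition \ref{positive}, we can choose $r\geq 1$ such that
\[
r\,\beta\cdot\delta\cdot[Y]>h\,\beta\cdot\lambda_1\cdot[Y].
\]
Let $c$ and $N$ be the integers given by Proposition \ref{sections} for this $r$, and set
\[
\gamma=\beta\cdot\left(4N\theta_{\ud}+h\lambda_1-r\delta\right).
\]
The section $\varphi_{\ud}$ is zero on $Y^{rt}$, so $\theta_{\ud}\cdot[Y^{rt}]=0$. Hence $\gamma\cdot[Y]<0$.

Now let $Z\neq Y$. If $Z^{rt}$ is empty, then $\gamma\cdot[Z]=0$. Otherwise we distinguish two cases.

Suppose first that, at some point of $Z^{rt}$, the value of $\varphi_{\ud}$ is not killed by any of the integers $1,\dots,c$. Lift this point to $\M'$, and apply Proposition \ref{sections} to its image in $X$. Pull back the resulting section to $\M'$. The pull-back vanishes to order at least $r$ along the preimage of $\Delta$, since this reduced divisor maps to the zero section. Dividing by the $r$-th power of the equation of this divisor, we obtain a section of a line bundle of class $4\nu\theta_{\ud}+h\lambda_1-r\delta$ which does not vanish at the chosen point. By Lemma \ref{effective} and (\ref{height}),
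\[
\gamma\cdot[Z]=\beta\cdot\left(4\nu\theta_{\ud}+h\lambda_1-r\delta\right)\cdot[Z]+4(N-\nu)\,\beta\cdot\theta_{\ud}\cdot[Z]\geq 0.
\]

In the remaining case, $\varphi_{\ud}$ maps $Z^{rt}$ into the $c!$-torsion subgroup of the universal Jacobian. This subgroup is finite and \'etale over the base, so the zero section is open and closed in it. As $Z^{rt}$ is connected, $\varphi_{\ud}$ is either nowhere zero or identically zero on $Z^{rt}$. If it is nowhere zero, then $Z^{rt}$ is disjoint from $\Delta$, and $\beta\cdot\delta\cdot[Z]=0$. If it is identically zero, then $\beta\cdot\delta\cdot[Z]\leq 0$ by Proposition \ref{rest}. Either way, (\ref{nef}) and (\ref{height}) give $\gamma\cdot[Z]\geq 0$. \hfill$\Box$

\section{Inside the pseudo-effective cone}
\label{cone}

The space $\Mbar_{g,n}$ has a finite Galois cover by a smooth projective variety (\cite[Chapter XVI]{ACG}). By \cite{FulgerLehmann}, the degree $\deg\zeta=\kappa_1^{2g-3+n}\cdot\zeta$ is therefore positive on every non-zero class $\zeta\in\Eff^g(\Mbar_{g,n})$. In particular, pseudo-effective classes of bounded degree form a bounded set.

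\begin{proof}[Proof of Corollary \ref{class}]
Let $\ud$ be primitive, let $Y=\DRbar_g(\ud)$, and let $\gamma$ be as in Theorem \ref{main}. Let $K$ be the closed convex cone generated by the irreducible subvarieties of codimension $g$ other than $Y$. Then $\gamma\geq 0$ on $K$. The cone $\mathbb{R}_{\geq 0}[Y]+K$ is closed, because the degree bounds the coefficient of $[Y]$ along any convergent sequence. Hence
\begin{equation}
\label{sum}
\Eff^g(\Mbar_{g,n})=\mathbb{R}_{\geq 0}[Y]+K.
\end{equation}

Suppose that $[Y]=t[Y]+\zeta$ with $t\geq 0$ and $\zeta\in K$. Taking degrees gives $t\leq 1$, and pairing with $\gamma$ gives $t\geq 1$. So $t=1$ and $\zeta=0$. An effective cycle of degree zero is zero, so $Y$ is rigid. Since $K$ contains no line, the same argument and (\ref{sum}) show that $[Y]$ is extremal. By (\ref{sum}) again, every other extremal ray lies in $K$, where $\gamma\geq 0$. Thus the ray of $[Y]$ is isolated.

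Suppose that a second primitive multi-index $\ud'\neq\pm\ud$ gives the same ray. By rigidity the two loci coincide. Choose $i$ with $d_i\neq 0$, and set $\ub=d_i\ud'-d_i'\ud$. Then $\ub\neq 0$ and $b_i=0$. By Lemma \ref{dim}, $\DR_g(\ud)$ is a component of $\DR_g(\ub)$. So we can move $p_i$ alone and stay in $\DR_g(\ud)$. This is impossible, since the map $p\mapsto\OO_C(d_ip)$ is not constant.

Finally, consider $m\ud$ with $\ud$ primitive and $m\geq 2$. By Lemma \ref{dim} and Proposition \ref{irreducible}, we have $[\DRbar_g(m\ud)]=[Y]+\zeta$ with $0\neq\zeta\in K$. Since $\gamma\cdot\zeta\geq 0$, the class $\zeta$ is not on the ray of $[Y]$. Hence the sum is not extremal.
\end{proof}

\begin{proof}[Proof of Corollary \ref{limit}]
Here $n=3$ and $\beta=\lambda_g\lambda_{g-1}$. No entry of $\alpha$ is zero and $\|\ud\|\rightarrow\infty$, so we may assume that all $|d_i|\geq 2$. Write $Y=\DRbar_g(\ud)$.

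We first bound the degree of $Y$. The class $\psi_1$ is nef and big, and every subvariety on which it fails to be big lies in the boundary (\cite[Theorem 0.4]{Keel}). Apply Nakamaye's theorem (\cite{Nakamaye}) on a smooth finite cover. For some $\varepsilon>0$, the stable base locus of $\psi_1-\varepsilon\kappa_1$ then lies in the boundary. Replacing the factors one at a time, we get $\varepsilon^{2g}\deg[Y]\leq\psi_1^{2g}\cdot[Y]$. By \cite{BSSZ}, when no $d_i$ is zero the last number is a polynomial of degree $2g$ in $\ud$ (see also \cite[\S 2.5]{Tarasca}). Hence the classes $[Y]/\|\ud\|^{2g}$ are bounded.

To a class $\zeta$ of codimension $g$ we attach the quadratic form
\[
Q_\zeta(\ub)=\beta\cdot\theta_{\ub}\cdot\zeta
\]
on the real plane $b_1+b_2+b_3=0$. By (\ref{height}), it is positive semi-definite when $\zeta$ is pseudo-effective. We have $Q_{[Y]}(\ud)=0$. Let us bound $Q_{[Y]}(1,-1,0)$ from below.

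For $d\geq 2$, the zero scheme of $\varphi_{(d,-d)}$ in $\M^{rt}_{g,2}$ is the disjoint union of the zero scheme of $\varphi_{(1,-1)}$ and a scheme supported on $\DR_g(d,-d)$. The latter is a Hurwitz space. It is generically \'etale over the space of branch points, hence generically reduced. The zero section has class $\mathcal{T}^g/g!$ (see \cite{GZ}), so
\[
[\DR_g(d,-d)]=(d^{2g}-1)\,\theta_{(1,-1)}^g/g!\quad\in A^g(\M^{rt}_{g,2}).
\]
This computation goes back to \cite{Looijenga}. Therefore $\beta\cdot[\DRbar_g(d,-d)]=u\,(d^{2g}-1)$ for a constant $u$. The case $d=2$ and (\ref{hyp}) show that $u>0$.

On $\M^{rt}_{g,3}\setminus\Delta$, the zero locus of $\varphi_{\ud}$ is locally defined by $g$ equations, and its intersection with the boundary has codimension $g+1$. So this zero locus is contained in $Y$. It follows that $Y$ contains the copy of $\DRbar_g(-d_3,d_3)$ in $\Delta_{\{1,2\}}\cong\Mbar_{g,2}$. By \cite{Hain}, \cite{GZ},
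\[
\theta_{(1,-1,0)}=\tfrac{1}{2}(\omega_1+\omega_2)+[\Delta_{\{1,2\}}]+\delta,
\]
where $\omega_i$ is the pull-back of the nef class $\psi$ under the map to $\Mbar_{g,1}$ which keeps the point $i$. Hence $Q_{[Y]}(1,-1,0)\geq u\,(d_3^{2g}-1)$.

Now let $\zeta$ be a limit point. We have shown that $Q_\zeta(\alpha)=0$ and $Q_\zeta\neq 0$. Suppose that $\zeta=\sum_i c_i[Z_i]$ with $c_i>0$. Each $Q_{[Z_i]}$ is a positive semi-definite rational form vanishing at $\alpha$. Its kernel is a rational subspace containing $\alpha$, hence is the whole plane. This gives $Q_\zeta=0$, a contradiction.

Finally, write $\zeta$ as a finite sum of extremal pseudo-effective classes. The quadratic form of one of them has kernel exactly $\mathbb{R}\alpha$. Different irrational lines $\mathbb{R}\alpha$ thus give different extremal rays.
\end{proof}

\appendix

\section{Irreducibility for primitive multi-indices}
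\label{irr}

\begin{prop}
\label{irreducible}
Let $g\geq 2$ and $n\geq 3$, and suppose that no entry of $\ud$ is zero. If $\ud$ is primitive, then $\DR_g(\ud)$ is non-empty and irreducible. If $\ud=m\ud'$ with $m\geq 2$, then $\DR_g(\ud)\neq\DR_g(\ud')$.
\end{prop}

\begin{proof}
Let $n_+$ and $n_-$ be the numbers of positive and negative entries of $\ud$. Let $d$ be the sum of the positive entries, and set $b=2g-2+n$. Let $\Hbar$ be the stack of connected admissible covers of degree $d$ with marked fibers of type $\ud$ over $0$ and $\infty$, and with $b$ unordered simple branch points (\cite[\S 4]{HM}). Smooth covers are dense in $\Hbar$. By Lemma \ref{dim}, the image of $\Hbar$ in $\Mbar_{g,n}$ is $\DRbar_g(\ud)$.

Call a cover a {\it chain} if its target is a chain of lines from $0$ to $\infty$ and every node of the target has a single preimage. By the local description of $\Hbar$ in \cite{HM}, chains are smooth points of $\Hbar$. A chain is {\it elliptic} if its source is
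\[
R_+\cup E_1\cup\dots\cup E_g\cup R_-,
\]
where $R_+$ and $R_-$ are rational and carry the fibers over $0$ and $\infty$, and each $E_j$ has genus $1$. If $n_\pm=1$, we omit $R_\pm$ and place its marked point on the adjacent elliptic curve. These definitions also make sense for $n=2$.

On $E_j$ the cover is totally ramified at two points $x_j$ and $y_j$, on the sides of $0$ and $\infty$ respectively. The order $m_j$ of $x_j-y_j$ satisfies $m_j>1$ and $m_j\mid d$. We call $(m_1,\dots,m_g)$ the {\it type} of the chain. By Lemma \ref{dim} and the irreducibility of the modular curves $Y_1(m_j)$, the elliptic chains of each such type form a non-empty irreducible family. This family lies in a unique component of $\Hbar$. Two types are {\it equivalent} if they give the same component.

Recall that Abel--Jacobi sections extend over curves of compact type, and that the order of a torsion section is locally constant. If $\ud=m\ud'$, then the value of $\varphi_{\ud'}$ on a chain of type $(d,\dots,d)$ is $\big(\frac{d}{m}(x_j-y_j)\big)_j\neq 0$. This proves the second statement. For the first, we show that every component contains an elliptic chain, and that all types are equivalent when $\ud$ is primitive.

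\smallskip
{\it Step 1: every component of $\Hbar$ contains an elliptic chain.}
Take a smooth cover in the component whose simple branch points have distinct absolute values. The monodromies along the concentric circles separating them are $\sigma_j=\sigma_0t_1\cdots t_j$, for $0\leq j\leq b$, where the $t_i$ are transpositions. The permutations $\sigma_0$ and $\sigma_b$ have $n_+$ and $n_-$ cycles. Hurwitz moves on the $t_i$ do not change the component.

Suppose that $\sigma_j$ is not a $d$-cycle and that $\langle\sigma_j,t_{j+1},\dots,t_l\rangle$ is transitive. Then one of these transpositions joins two cycles of $\sigma_j$. Hurwitz moves among $t_{j+1},\dots,t_l$ bring it, unchanged, to position $j+1$. Now $\sigma_{j+1}$ has one cycle fewer, and $\langle\sigma_{j+1},t_{j+2},\dots,t_l\rangle$ is still transitive.

Repeating this from $j=0$, we make $\sigma_v$ a $d$-cycle, where $v=n_+-1$. The group $\langle\sigma_b,t_{v+1},\dots,t_b\rangle$ contains $\sigma_v$, so it is transitive. The same procedure from the other end makes $\sigma_{b-n_-+1}=\sigma_{v+2g}$ a $d$-cycle.

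Next, $\sigma_{v+1}$ has two cycles, and $\langle\sigma_{v+1},t_{v+2},\dots,t_{v+2g}\rangle$ contains $\sigma_{v+2g}$. So we can make $\sigma_{v+2}$ a $d$-cycle, then $\sigma_{v+4}$, and so on. Pinch the circles of index $v,v+2,\dots,v+2g$, omitting the indices $0$ and $b$. By the Riemann--Hurwitz formula, the limit is an elliptic chain.

\smallskip
{\it Step 2: adjacent entries $m_j,m_{j+1}$ of a type can both be replaced by their least common multiple $\mu$.}
Smoothing the node between $E_j$ and $E_{j+1}$ gives chains with a component $(C,x,y)$ of genus $2$, on which $x-y$ has order $\mu$. It suffices to show that the locus $T_\mu\subset\M_{2,2}$ of such pointed curves is irreducible.

The pairs $(C,\eta)$ with $\eta\in\mathrm{Pic}^0(C)$ of order $\mu$ form an irreducible threefold, since $\mathrm{Sp}_4(\mathbb{Z})$ is transitive on the elements of order $\mu$ in $(\mathbb{Z}/\mu)^4$. Let $\iota$ be the hyperelliptic involution. The equation $x-y=\eta$ says that $x+\iota y$ is the unique divisor in $|K_C+\eta|$. So its solutions are $(x,y)$ and $(\iota y,\iota x)$, and we have $(C,\iota y,\iota x)\cong(C,y,x)$.

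All components of $T_\mu$ have dimension $3$. It follows that the exchange of the two points permutes them transitively. On the other hand, this exchange preserves the family of elliptic chains of genus $2$ and type $(\mu,\mu)$. Hence it preserves the unique component through this family, and $T_\mu$ is irreducible.

\smallskip
{\it Step 3: if $\ud$ is primitive, every type is equivalent to $(d,\dots,d)$.}
Let $e_+$ and $e_-$ be the greatest common divisors of the positive and of the negative entries. They are coprime. Let $p$ be a prime dividing $d$, and let $p^a$ be the largest power of $p$ dividing $d$.

Suppose that $p\nmid e_+$, so that $n_+\geq 2$. Smoothing the node between $R_+$ and $E_1$ gives chains with a component $E$ of genus $1$, carrying the fiber over $0$ and a node $y$. On $E$, the point
\[
\eta=\sum_{d_i>0}\frac{d_i}{e_+}(p_i-y)
\]
has order $w=m_1/\gcd(m_1,d/e_+)$. The pointed curves of genus $1$ with a given value of $w$ form an irreducible family. Indeed, the coefficients $d_i/e_+$ are coprime, so $\eta$ is one of the coordinates on $E^{n_+}$ after a unimodular change of coordinates.

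Since $p^a$ divides $d/e_+$, the number $w$ does not change if we replace $m_1$ by $\mathrm{lcm}(m_1,p^a)$. This replacement therefore gives an equivalent type. If $p\mid e_+$, then $p\nmid e_-$, and we argue in the same way with $m_g$.

Doing this for all $p$, we reach a type whose entries have least common multiple $d$. By Step 2, it is equivalent to $(d,\dots,d)$.
\end{proof}

\end{document}
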